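\documentclass[prd,aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\Tp}{T_{p}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Energy and angular momentum at the end of the plunge into a black hole of any spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle on a quasicircular equatorial inspiral does not enter a Kerr black hole with the energy and angular momentum of the innermost stable circular orbit. Kesden found a correction to their difference that scales as the $6/5$ power of the mass ratio $\eta$. Its coefficient diverges during the plunge, and his total losses diverge for maximal spin. We remove both divergences, treating radiation reaction as a smooth force on phase space. At fixed spin we solve the transition equations in terms of the leading-order trajectory through relative order $\eta^{3/5}$, and match to the plunge. This gives the angular momentum at the horizon with error $\OO(\eta^{8/5})$ and Kesden's difference with error $\OO(\eta^{9/5})$. Every fractional-power term is fixed by circular-orbit fluxes and two universal numbers. Near maximal spin the motion reduces to the second Painlev\'e equation. We prove that exactly one solution joins the quasicircular inspiral, including in the regime where no match was thought to exist. This solution reaches the horizon after losing at most a fixed multiple of $\eta^{2/3}$ in specific angular momentum. For an infinite sequence of spins it is a rational function of proper time.
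\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

A compact object of mass $\mu$ bound to a black hole of mass $M\gg\mu$ loses energy to gravitational waves and is eventually swallowed. Such mergers are among the main targets of space-based detectors. They also anchor formulas for the mass and spin of merger remnants, whose limit for $\eta\equiv\mu/M\to0$ is set by the energy and angular momentum of the last stable orbit \cite{Islam}. To go beyond that limit one must know how much of each the small body still has when it crosses the horizon.

For a quasicircular equatorial orbit, the adiabatic inspiral ends near the innermost stable circular orbit (ISCO). Ori and Thorne \cite{OT} (hereafter OT) and Buonanno and Damour \cite{BD} found a universal trajectory for the transition to plunge, during which the specific angular momentum falls by an amount of order $\eta^{4/5}$. Kesden \cite{Kesden} showed that normalizing the 4-velocity requires a further term in the energy, proportional to $\eta^{6/5}$ times a function $Y$ of time. He left two problems open. First, $Y$ diverges in the plunge, so only the order of magnitude of its final effect could be estimated. Second, the total losses diverge as the spin becomes maximal.

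Later work identified the universal trajectory as a solution of the first Painlev\'e equation \cite{CFJ}, specifically the tritronqu\'ee solution \cite{JK,RBKJ}. Higher-order transition equations have been derived from the self-force and used to build waveforms \cite{CK,KCDP,Honet}. To our knowledge they have been solved only numerically or as asymptotic series. The plunge has been treated by an expansion in integer powers of $\eta$ \cite{KCP}.

For nearly maximal spin, Comp\`ere, Fransen, and Jonas \cite{CFJ} (hereafter CFJ) and Burke, Gair, and Sim\'on \cite{BGS} found a new regime in which the transition has width $\eta^{2/3}$. The latter authors integrated its equations numerically. CFJ related them to the Korteweg--de Vries equation, and concluded that they cannot be matched to a quasicircular inspiral.

In this paper we find the values at the horizon in both regimes. Section~\ref{S:prev} reviews the leading-order treatment and states our assumptions. In Sec.~\ref{S:fixed} we solve the next three orders in closed form and obtain the finite replacement for Kesden's correction, Eq.~(\ref{E:main}). In Sec.~\ref{S:max} we construct the near-extremal trajectory, prove that it matches the inspiral, and bound the losses uniformly as the spin becomes maximal, Eq.~(\ref{E:bound}). We then check the two calculations against each other. Section~\ref{S:disc} discusses the results and their limits.

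\section{Previous Treatment} \label{S:prev}

\subsection{Geodesic Motion}

We set $G=c=M=1$. Let $E$ and $L>0$ be the particle's specific energy and angular momentum, $r$ its Boyer-Lindquist radius, $\tau$ its proper time, and $v\equiv dr/d\tau$. The spin $a$ is negative for retrograde orbits. The 4-velocity is normalized when
\begin{equation} \label{E:W}
v^2=W(r,E,L)\equiv\frac{P^2-\Delta(r^2+N^2)}{r^4}~,
\end{equation}
where $P\equiv E(r^2+a^2)-aL$, $N\equiv L-aE$, and $\Delta\equiv r^2-2r+a^2$. Subscripts $r$, $v$, $E$, $L$ will denote partial derivatives, and $I$ will denote values at the ISCO. The angular velocity is $\Omega\equiv d\phi/dt=-W_L/W_E$. With $\DD\equiv\partial_L+\Omega_I\partial_E$, we have $W=W_r=W_{rr}=\DD W=0$ at the ISCO.

The geodesic that plunges from the ISCO has \cite{MB}
\begin{equation} \label{E:plunge}
v^2=W(r,E_I,L_I)=\frac{2}{3r_I}\left(\frac{r_I}{r}-1\right)^3 .
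\end{equation}

\subsection{Radiation Reaction} \label{SS:RR}

We describe radiation reaction by a torque $k$ and a radial force $f$,
\begin{equation} \label{E:force}
\frac{dL}{d\tau}=-\eta k~,\qquad \frac{dv}{d\tau}=\frac12W_r+\eta f~.
\end{equation}
Differentiating Eq.~(\ref{E:W}) then gives
\begin{equation} \label{E:Edot}
\frac{dE}{d\tau}=-\eta\,\Omega k+\frac{2\eta vf}{W_E}~.
\end{equation}
Kesden's model has constant $k$ and $f=0$. We make the following weaker assumptions.

(A) At fixed $|a|<1$, $k$ and $f$ are smooth functions of $(r,v,L)$ near the ISCO and along the geodesic (\ref{E:plunge}), and $\kappa\equiv k_I>0$.

(B) As $a\to1$, $r\to1$, $v\to0$, and $L\to2/\sqrt3$, the torque tends to a constant $\kappa>0$, and $f=\OO(r-1+|v|)$.

Assumption (A) is in the spirit of the phase-space description of the self-force \cite{KCDP,KCP}. Assumption (B) expresses the scaling symmetry of the near-horizon region \cite{HP} and includes the model of CFJ. The near-horizon flux \cite{GHW} gives $\kappa\simeq3.94$ \cite{CFJ}. We take $M$ and $a$ to be constants, equal to their values at the time of the transition.

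\subsection{Near the ISCO}

Following OT, define
\begin{gather}
\alpha\equiv-\tfrac14W_{rrr}=r_I^{-4}~,\qquad\beta\equiv\tfrac12\DD W_r~,\nonumber\\
R_0\equiv(\beta\kappa)^{2/5}\alpha^{-3/5}~,\qquad\tau_0\equiv(\alpha\beta\kappa)^{-1/5}~,
\end{gather}
with derivatives taken at the ISCO. The difference studied by Kesden is
\begin{equation}
K\equiv E-E_I-\Omega_I(L-L_I)~.
\end{equation}
With $\rho\equiv\eta^{2/5}R_0$ and $K_0\equiv\alpha R_0^3/(W_E)_I$, we introduce scaled variables by
\begin{align}
r-r_I&=\rho X~,&\tau&=\eta^{-1/5}\tau_0T~,\nonumber\\
L-L_I&=-\eta^{4/5}\kappa\tau_0S~,&K&=\eta^{6/5}K_0Y~. \label{E:scal}
\end{align}
At leading order $S=T$, $X=X_0(T)$, and $Y=Y_0(T)$, where \cite{OT,Kesden}
\begin{subequations} \label{E:lead}
\begin{align}
X_0''&=-X_0^2-T~,\\
X_0'^2&=-\tfrac23X_0^3-2X_0T+Y_0~,
\end{align}
\end{subequations}
so that $Y_0'=2X_0$. The inspiral selects the solution that approaches $\sqrt{-T}$ without oscillating as $T\to-\infty$.

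This solution has its first pole at $T=\Tp$. Substituting a Laurent series in $\theta\equiv T-\Tp$ into Eq.~(\ref{E:lead}) gives
\begin{subequations} \label{E:laurent}
\begin{align}
X_0&=-\frac{6}{\theta^2}+\frac{\Tp}{10}\theta^2+\frac{\theta^3}{6}+\frac{Y_*}{168}\theta^4+\dots~,\\
Y_0&=\frac{12}{\theta}+Y_*+\OO(\theta^3)~.
\end{align}
\end{subequations}
The pole of $Y_0$ is Kesden's divergence. The constants $\Tp$ and $Y_*$ follow from published data. The function $y=-6^{-3/5}X_0$ of $x=-6^{-1/5}T$ obeys $y''=6y^2-x$. Its first pole is at $x=-2.384169$, where the fourth-order Laurent coefficient is $-0.062136$ \cite{JoshiKitaev,CD}. Hence
\begin{equation}
\Tp\simeq3.41167~,\qquad Y_*\simeq7.295~.
\end{equation}

\section{Finite Values at the Horizon} \label{S:fixed}

In this section the spin is fixed and $\eta\to0$. We use matched asymptotic expansions, as Haberman did for general jump phenomena \cite{Haberman}. As is usual in this method, each quoted error is the order of the first omitted term.

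\subsection{Subleading Equations}

Taylor expanding Eqs.~(\ref{E:W}) and (\ref{E:force}) in the variables (\ref{E:scal}) gives, with errors $\OO(\eta^{4/5})$,
\begin{subequations} \label{E:sub}
\begin{align}
\Big(\frac{dX}{dT}\Big)^2={}&-\tfrac23X^3-2XS+Y\nonumber\\
&+\rho\,(b_1X^4+b_2X^2S+b_3S^2+b_4XY)~,\label{E:suba}\\
\frac{d^2X}{dT^2}={}&-X^2-S+\varphi_0+\varphi_1X\nonumber\\
&+\rho\,(2b_1X^3+b_2XS+\tfrac12b_4Y)~,\label{E:subb}\\
\frac{dS}{dT}={}&1+\rho k_1X+\gamma\frac{dX}{dT}~.\label{E:subc}
\end{align}
\end{subequations}
The coefficients, all evaluated at the ISCO, are
\begin{gather}
b_1=\frac{W_{rrrr}}{24\alpha}=\frac{2}{r_I}~,\quad
b_2=-\frac{\DD W_{rr}}{2\beta}~,\quad
b_3=\frac{\alpha\DD^2W}{2\beta^2}~,\nonumber\\
b_4=\frac{W_{rE}}{W_E}~,\qquad k_1=\frac{k_r}{\kappa}~,\nonumber\\
\varphi_0=\frac{\eta f}{\alpha\rho^2}~,\quad
\varphi_1=\frac{\eta f_r}{\alpha\rho}~,\quad
\gamma=\frac{\alpha^{1/2}\rho^{3/2}k_v}{\kappa}~. \label{E:coef}
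\end{gather}
Thus $\varphi_0\propto\eta^{1/5}$ and $\varphi_1,\gamma\propto\eta^{3/5}$. The angular momentum of circular orbits is stationary at $r_I$. The coefficient $k_1$ is therefore the logarithmic derivative of the torque along the sequence of circular orbits, which is known from their fluxes.

The odd powers of $\eta^{1/5}$ can be removed at once. Set
\begin{gather}
X=\hat X+d~,\quad S=\hat S+\varphi_0+\gamma\hat X~,\quad Y=\hat Y+2\varphi_0\hat X~,\nonumber\\
2d\equiv\varphi_1-\gamma+\rho\varphi_0(b_2+b_4)=\OO(\eta^{3/5})~.\label{E:shift}
\end{gather}
The hatted variables obey Eqs.~(\ref{E:subb}) and (\ref{E:subc}) with $\varphi_0=\varphi_1=\gamma=0$ and the same error as before. They obey Eq.~(\ref{E:suba}) with error $\OO(\eta^{3/5})$. This is sufficient, because $Y$ enters Eq.~(\ref{E:subb}) only multiplied by $\rho$.

\subsection{Closed-Form Solution}

To treat the terms proportional to $\rho$, we strain the time coordinate in the manner of Lighthill \cite{Lighthill}. The strain that works is Kesden's function $Y_0$ itself. With $X_0$ and $Y_0$ evaluated at a parameter $\sigma$, put
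\begin{subequations} \label{E:sol}
\begin{align}
T&=\sigma-\rho\,mY_0~,\\
\hat X&=X_0+\rho\,(pX_0^2+q\sigma)~,\\
\hat S&=\sigma+\rho\,nY_0~.
\end{align}
\end{subequations}
Dropping terms of order $\rho^2\propto\eta^{4/5}$, we have $d/dT=(1+2\rho mX_0)\,d/d\sigma$ and
\begin{align*}
d\hat S/dT&=1+2\rho(m+n)X_0~,\\
d\hat X/dT&=X_0'+\rho\,[2(m+p)X_0X_0'+q]~,\\
d^2\hat X/dT^2&=X_0''+\rho\,[2(m+p)X_0'^2+(4m+2p)X_0X_0'']~.
\end{align*}
Equation~(\ref{E:subc}) requires $2(m+n)=k_1$. In Eq.~(\ref{E:subb}) we eliminate $X_0'^2$ and $X_0''$ with Eq.~(\ref{E:lead}). Only the monomials $X_0^3$, $X_0\sigma$, and $Y_0$ remain at order $\rho$, and their coefficients require
\begin{gather}
4m+p=-\tfrac32b_1~,\qquad 2q=b_2+8m+6p~,\nonumber\\
2(m+p)+n=\tfrac12b_4~.\label{E:lin}
\end{gather}
These four linear equations have the solution
\begin{gather}
m=-\frac{6b_1+b_4-k_1}{14}~,\qquad n=\frac{6b_1+b_4+6k_1}{14}~,\nonumber\\
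p=\frac{3b_1+4b_4-4k_1}{14}~,\nonumber\\
q=\frac{b_2}{2}+\frac{8b_4-8k_1-15b_1}{14}~.\label{E:mnpq}
\end{gather}
We now solve Eq.~(\ref{E:suba}) for $\hat Y$. The terms in $X_0^4$, $X_0^2\sigma$, and $X_0Y_0$ cancel by the three relations (\ref{E:lin}), leaving
\begin{equation} \label{E:Ysol}
\hat Y=Y_0+\rho\,(2qX_0'+j\sigma^2)+\OO(\eta^{3/5})~,\quad j\equiv2q-b_3~.
\end{equation}

Apart from a shift of the origin of $T$, any other solution at these orders differs from ours by a solution of $\delta X''+2X_0\,\delta X=0$. These oscillate at early times and represent eccentricity. Equation~(\ref{E:sol}) does not oscillate, so it is the quasicircular solution. As $\sigma\to-\infty$ we have $Y_0\simeq-\frac43X_0^3$, and it gives
\begin{equation}
\hat X\simeq|\hat S|^{1/2}+\rho\,(b_1-\tfrac12b_2-\tfrac13b_4)|\hat S|~.
\end{equation}
This is the sequence of circular geodesics obtained by setting the radial velocity and acceleration to zero in Eq.~(\ref{E:sub}). The torque gradient $k_1$ has dropped out, as it must.

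\subsection{Matching to the Plunge}

At a fixed radius $r<r_I$, both $E$ and $L$ are within $\OO(\eta^{4/5})$ of their ISCO values. We can therefore integrate Eqs.~(\ref{E:force}) and (\ref{E:Edot}) along the geodesic (\ref{E:plunge}):
\begin{subequations} \label{E:outer}
\begin{align}
L-L_I&=C_L(\eta)-\eta J_L(r)+\OO(\eta^{9/5})~,\\
K&=C_K(\eta)-\eta J_K(r)+\OO(\eta^{9/5})~.
\end{align}
\end{subequations}
Here $C_L$ and $C_K$ are constants of integration, and
\begin{subequations} \label{E:J}
\begin{align}
J_L(r)&\equiv\lim_{z\to0^+}\left[\int_r^{r_I-z}\frac{k\,dr'}{|v|}-\kappa\sqrt{\frac{6}{\alpha z}}\,\right],\\
J_K(r)&\equiv\int_r^{r_I}\left[\frac{(\Omega-\Omega_I)k}{|v|}+\frac{2f}{W_E}\right]dr'~.
\end{align}
\end{subequations}
Both are finite down to the horizon $r_+=1+\sqrt{1-a^2}$.

Near the ISCO, $|v|\propto z^{3/2}$ with $z=r_I-r'$. The expansion of $k/|v|$ thus contains the powers $z^{-3/2},z^{-1/2},z^0,\dots$, but not $z^{-1}$. The integrand of $J_K$ starts at $z^{-1/2}$. It follows that neither $J_L$ nor $J_K$ has a constant or logarithmic term as $r\to r_I$. The constants $C_L$ and $C_K$ must then equal the $r$-independent terms in the late-time expansion of the transition solution.

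To find those terms, let $\zeta\equiv(-6/X)^{1/2}$ and $\theta=\sigma-\Tp$. Inverting Eqs.~(\ref{E:laurent}), (\ref{E:shift}), and (\ref{E:sol}) gives
\begin{equation}
\theta=-\zeta\left[1-\frac{3\rho p}{\zeta^2}+\OO(\zeta^4,\rho\zeta^2,d\,\zeta^2)\right].
\end{equation}
To the orders needed, none of $\theta$, $\theta^{-1}$, or $\rho\theta^{-3}$ contains a term independent of $\zeta$, and neither do the higher powers of $\theta$ in $S$ and $Y$. The constant terms are therefore
\begin{align*}
S&:\quad\Tp+\varphi_0+\rho\,nY_*+\OO(\eta^{4/5})~,\\
Y&:\quad Y_*+\rho\,j\Tp^2+\OO(\eta^{3/5})~.
\end{align*}

The $r$-dependent terms provide a check. The transition solution for $S$ contains
\begin{equation*}
-\zeta+\frac{\rho(3p-12n)}{\zeta}=-\zeta\left[1+(k_1+\tfrac34b_1)(r_I-r)\right],
\end{equation*}
which reproduces the first two terms in the expansion of $J_L$. Likewise, the term $-12/\zeta$ in $Y$ reproduces the first term of $J_K$.

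Restoring the scales (\ref{E:scal}), we find that the particle crosses the horizon with
\begin{subequations} \label{E:main}
\begin{align}
L_f={}&L_I-\eta^{4/5}\kappa\tau_0\Tp-\eta\left[J_L(r_+)+\frac{f_I}{\beta}\right]\nonumber\\
&-\eta^{6/5}\kappa\tau_0R_0\,nY_*+\OO(\eta^{8/5})~,\label{E:Lf}\\
K_f={}&-\eta J_K(r_+)+\eta^{6/5}K_0Y_*\nonumber\\
&+\eta^{8/5}K_0R_0\,j\Tp^2+\OO(\eta^{9/5})~,\label{E:Kf}
\end{align}
\end{subequations}
and $E_f=E_I+\Omega_I(L_f-L_I)+K_f$. The $\eta^{4/5}$ term is that of OT. The pole of Kesden's correction has become the term of order $\eta$, in agreement with his estimate of its size. What remains at order $\eta^{6/5}$ is his formula with $Y$ replaced by the number $Y_*$. There is no term of order $\eta^{7/5}$.

The fractional powers in Eq.~(\ref{E:main}) depend on the force only through $\kappa$ and $k_1$. They are independent of the radial force and of the force during the plunge. For $a=0$, for example, $b_1=b_2=1/3$, $b_3=-1/24$, and $b_4=0$, so that
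\begin{equation}
n=\frac{1+3k_1}{7}~,\qquad j=-\frac{19}{56}-\frac{8k_1}{7}~.
\end{equation}
When the torque is constant, as in Kesden's model, the substitution $r=r_I\cos^2\psi$ gives for any spin
\begin{equation}
J_L=-\sqrt6\,\kappa\,r_I^{3/2}\left(\cot\psi+\tfrac32\psi+\tfrac14\sin2\psi\right).
\end{equation}

\section{Maximal Spins} \label{S:max}

Let $\lambda\equiv\sqrt{1-a^2}$. For prograde orbits $\tau_0\propto\lambda^{-2/15}$ as $\lambda\to0$, so the OT term in Eq.~(\ref{E:Lf}) diverges. We now let $\lambda$ and $\eta$ tend to zero together.

\subsection{Near-Horizon Equation of Motion}

Define $x\equiv r-1$, $\ell\equiv L-2/\sqrt3$, and $H\equiv2E-aL$. Then $\Delta=x^2-\lambda^2$ and $P=H+E(2x+\Delta)$, and we have the exact identities
\begin{align}
r^4W={}&H^2+4HEx+4E^2\lambda^2\nonumber\\
&+\Delta\,[2HE+E^2(4+4x+\Delta)-r^2-N^2]~,\label{E:Wex}\\
2\Omega-a={}&\frac{(2-a^2)\Delta N-a(2x+\Delta)P}{(r^2+a^2)P+a\Delta N}~.\label{E:Omex}
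\end{align}
We use the scaling found in Refs.~\cite{CFJ,BGS}. With $\epsilon\equiv(\sqrt3\kappa\eta/2)^{1/3}$, set
\begin{gather}
x=3\epsilon^2u~,\quad\ell=-\frac{2}{\sqrt3}\epsilon^2s~,\quad H=\frac{3\sqrt3}{2}\epsilon^4h~,\nonumber\\
\nu\equiv\frac{4\lambda}{9\kappa\eta}~.\label{E:nu}
\end{gather}
Now let $\epsilon\to0$ at fixed $\nu\ge0$. By assumption (B), $ds/d\tau\simeq\epsilon$, and $f$ drops out. The bracket in Eq.~(\ref{E:Wex}) becomes $\sqrt3\ell-\frac23x+\OO(\epsilon^4)$, and Eq.~(\ref{E:Omex}) becomes $-\frac34x$. With primes now denoting $d/ds$, Eqs.~(\ref{E:W}), (\ref{E:force}), and (\ref{E:Edot}) tend to
\begin{subequations} \label{E:nh}
\begin{align}
u'^2&=\nu^2+2hu-2su^2-2u^3~,\label{E:nha}\\
u''&=h-2su-3u^2~,\qquad h'=u~.\label{E:nhb}
\end{align}
\end{subequations}

The horizon lies at $u=\sqrt3\epsilon\nu/2\to0$, and the limit is harmless there. Indeed, Eq.~(\ref{E:W}) implies $P\ge\sqrt\Delta$ and $P\ge|v|$. Hence $2\Omega-a=\OO(x)$ and $v/W_E=\OO(1)$, so $h'$ stays bounded all the way to the horizon.

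Equation~(\ref{E:nhb}) is equivalent to the third-order equation of CFJ. The normalization condition (\ref{E:nha}) fixes one of its constants of integration. Using it to eliminate $h$ gives
\begin{equation} \label{E:P34}
2uu''=u'^2-\nu^2-2su^2-4u^3~.
\end{equation}
Up to the sign of $u$, this is equation XXXIV of the Painlev\'e classification. Such a reduction is familiar for self-similar solutions of the Korteweg--de Vries equation \cite{AS}.

Circular geodesics lie on the curve
\begin{equation} \label{E:circ}
s=s_c(u)\equiv-2u-\frac{\nu^2}{2u^2}~.
\end{equation}
The ISCO is the maximum of this curve, at $u_I=(\nu^2/2)^{1/3}$ and $s_I=-3u_I$. On the stable branch $u\simeq-s/2$ at early times. A small eccentricity would add to $u'$ an oscillation of amplitude proportional to $|s|^{3/4}$. The condition for a quasicircular inspiral is thus
\begin{equation} \label{E:bc}
u/|s|\to\tfrac12~,\quad u'\ \text{bounded}~,\qquad s\to-\infty~.
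\end{equation}

CFJ instead tested the form $u-u_I\propto\sqrt{s_I-s}$, and found that it fails. That form approximates Eq.~(\ref{E:circ}) only for $|u-u_I|\ll u_I$. When $\nu\lesssim1$ the transition is wider than this range, so the matching must use Eq.~(\ref{E:bc}).

\subsection{The Inspiraling Solution} \label{SS:thm}

We will prove the following statements for every $\nu\ge0$.

\emph{(i) Equation~(\ref{E:P34}) has exactly one solution obeying Eq.~(\ref{E:bc}).}

\emph{(ii) This solution decreases strictly and reaches $u=0$ at a finite time $s_f(\nu)$.}

\emph{(iii) $s_f$ is a strictly decreasing, concave function of $\ln(\nu+\frac12)$.}

\emph{(iv) If $\nu+\frac12$ is an integer, the solution is rational.}

\emph{(v) $0<s_f-s_I\le2^{1/3}|a_1|$, where $a_1\simeq-2.338$ is the first zero of the Airy function ${\rm Ai}$.}

We use the classical substitution $Q\equiv(\nu-u')/(2u)$. It turns Eq.~(\ref{E:P34}) into
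\begin{equation} \label{E:uQ}
u'=\nu-2uQ~,\qquad u=Q'-Q^2-\tfrac12s~,
\end{equation}
and hence into the second Painlev\'e equation
\begin{equation} \label{E:P2}
Q''=2Q^3+sQ+g~,\qquad g\equiv\nu+\tfrac12~.
\end{equation}
Conversely, each solution of Eq.~(\ref{E:P2}) gives a solution of Eq.~(\ref{E:P34}) through Eq.~(\ref{E:uQ}). All solutions of Eq.~(\ref{E:P2}) are meromorphic, with simple poles of residue $\pm1$ \cite{GLS}.

\emph{Uniqueness.} Equation~(\ref{E:bc}) implies $Q=\OO(1/s)$. The difference $y$ of two such solutions is $\OO(1/s)$ and obeys $y''-sy=\OO(s^{-2})\,y$. By variation of parameters,
\begin{equation*}
y=c_1{\rm Ai}(s)+c_2{\rm Bi}(s)+\int_{-\infty}^sG(s,s')\,\OO(s'^{-2})\,y(s')\,ds'~,
\end{equation*}
where the Airy Green function obeys $|G|\le C|ss'|^{-1/4}$. Both $y$ and the integral are $o(|s|^{-1/4})$, so $c_1=c_2=0$. The finite quantity $B(s)\equiv\sup_{s'\le s}|s'|^{1/4}|y(s')|$ then satisfies $B\le C'|s|^{-3/2}B$. Hence $y$ vanishes for large $|s|$, and so everywhere.

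\emph{Existence.} We seek $Q$ as a Laplace transform, as in Borel summation (see, e.g., Ref.~\cite{CD}):
\begin{equation} \label{E:lap}
Q(s)=\int_0^\infty e^{sz}F(z)\,dz~.
\end{equation}
An integration by parts shows that Eq.~(\ref{E:P2}) holds if $dF/dz+z^2F=2F*F*F$ and $F(0)=g$, where $*$ denotes convolution. Equivalently,
\begin{equation} \label{E:F}
F(z)=ge^{-z^3/3}+2\int_0^ze^{(z'^3-z^3)/3}(F*F*F)(z')\,dz'.
\end{equation}
Every term here is positive. Iterating from $F=0$ gives an increasing sequence whose limit has the form
\begin{equation} \label{E:series}
F=\sum_{i=0}^\infty g^{2i+1}F_i(z)~,\qquad F_i\ge0~,
\end{equation}
with the $F_i$ independent of $g$.

To show that the limit is finite, let $\|F\|\equiv\int_0^\infty e^{-cz}F\,dz$. The right-hand side of Eq.~(\ref{E:F}) has norm at most $(g+2\|F\|^3)/c$. If $c^3\ge16g^2$, every iterate therefore has $\|F\|\le2g/c$. By monotone convergence the limit solves Eq.~(\ref{E:F}). It is then continuously differentiable and $\OO(e^{cz})$, so Eq.~(\ref{E:lap}) solves Eq.~(\ref{E:P2}) for $s<-c$.

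As $s\to-\infty$, Eq.~(\ref{E:lap}) gives $|s|Q\to g$ and $Q'=\OO(s^{-2})$. Equation~(\ref{E:uQ}) then gives $u=-s/2+\OO(s^{-2})$ and $u'\to-1/2$. This proves (i). It also shows that $u$ approaches the circular sequence (\ref{E:circ}) to within $\OO(s^{-2})$.

\emph{Horizon crossing.} Let $s_f$ be the abscissa of convergence of Eq.~(\ref{E:lap}). For $s<s_f$, $Q$ solves Eq.~(\ref{E:P2}) by analytic continuation, and $Q$ and all its derivatives are positive. The abscissa is finite, since for $s>0$ the inequality $Q''>2Q^3$ forces a blowup. By Landau's theorem, the Laplace transform of a nonnegative function is singular at its abscissa of convergence \cite{Widder}. Hence $Q$ has a pole there, with $Q\simeq1/(s_f-s)$.

Let $\Lambda\equiv\exp(2\int Q\,ds)$. Equation~(\ref{E:uQ}) gives
\begin{equation}
(\Lambda u)'=\nu\Lambda~,\qquad(\Lambda u')'=-2\Lambda uQ'~.
\end{equation}
The first relation keeps $u>0$, and the second then keeps $u'<0$, for all $s<s_f$. Being meromorphic and bounded as $s\to s_f$, $u$ is regular there. The first of Eqs.~(\ref{E:uQ}) then forces $u(s_f)=0$ and $u'(s_f)=-\nu$. This proves (ii).

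The final value of $h$ is $h_f=u''(s_f)$. For $\nu=0$, $u\propto1/\Lambda$ has a double zero, so $h_f>0$. The term $4HEx$ then keeps the exact expression (\ref{E:Wex}) positive at small $u$. The particle therefore has no turning point outside the horizon in this case either.

\emph{Dependence on spin.} If $g<\tilde g$, Eq.~(\ref{E:series}) gives $Q\le(g/\tilde g)\tilde Q$, and so $s_f\ge\tilde s_f$. Equality is impossible, because the two poles have the same residue. Moreover,
\begin{equation*}
Q=\sum_i\int_0^\infty e^{(2i+1)\ln g+sz}F_i(z)\,dz~.
\end{equation*}
By H\"older's inequality, the set of points $(\ln g,s)$ at which this is finite is convex. This proves (iii).

\emph{Rational trajectories.} For integer $g\ge1$, Eq.~(\ref{E:P2}) has the known rational solution $Q=(\ln V_{g-1}-\ln V_g)'$ \cite{GLS}. The Yablonskii-Vorob'ev polynomials $V_g$ are defined by $V_0=1$, $V_1=s$, and
\begin{equation}
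V_{g+1}V_{g-1}=sV_g^2-4(V_gV_g''-V_g'^2)~.
\end{equation}
Their roots are simple, and consecutive polynomials have no common root. This $Q$ is $\OO(1/s)$, so by uniqueness it is our solution. This proves (iv). Since the first pole of $Q$ has residue $-1$, $s_f$ is the smallest real root of $V_g$.

The first three trajectories are
\begin{subequations} \label{E:rat}
\begin{align}
\nu=\tfrac12:\quad u&=-\frac s2~,\\
\nu=\tfrac32:\quad u&=-\frac{s^3+4}{2s^2}~,\\
\nu=\tfrac52:\quad u&=-\frac{s\,(s^6+20s^3-80)}{2(s^3+4)^2}~.
\end{align}
\end{subequations}
They end at $s_f=0$, $-4^{1/3}$, and $-(10+6\sqrt5)^{1/3}$, with $h_f=0$, $3/s_f$, and $-\sqrt5s_f^2/4$ respectively. For $\nu=\frac72$, $s_f$ is the real root of $s^9+60s^6+11200$. In the first case, $\lambda=9\kappa\eta/8$, the particle moves from the inspiral through the ISCO to the horizon at constant $dr/d\tau$.

\emph{Upper bound.} For $w\equiv\sqrt u$, Eq.~(\ref{E:P34}) reads
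\begin{equation}
w''=-\tfrac12\,[s-s_c(u)]\,w~.
\end{equation}
Compare this with $A(s)\equiv{\rm Ai}[2^{-1/3}(s_I-s)]$, which obeys $A''=-\frac12(s-s_I)A$ and first vanishes at $s_A=s_I+2^{1/3}|a_1|$. The Wronskian $w'A-wA'$ tends to zero as $s\to-\infty$. Its derivative $-\frac12[s_I-s_c(u)]wA$ is nonpositive while $w$ and $A$ are positive. If $s_f>s_A$, the Wronskian would thus be nonpositive at $s_A$. But there it equals $-wA'>0$. Hence $s_f\le s_A$.

\emph{Lower bound.} For $\nu\le\frac12$, statement (iii) gives $s_f\ge s_f(\frac12)=0\ge s_I$, and at least one inequality is strict.

For $\nu>\frac12$, put $b\equiv(\nu/4)^{1/3}$, so that $s_I=-6b^2$ and $g=4b^3+\frac12\le8b^3$. Let $s_b$ be the time at which $Q=b$. Since $Q''(s_b)>0$, Eq.~(\ref{E:P2}) gives $s_b>s_I-1/(2b)$. Suppose that $s_f\le s_I$. The Cauchy-Schwarz inequality applied to Eq.~(\ref{E:lap}) then gives, for $s_b\le s<s_f$,
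\begin{equation*}
Q'^2\le QQ''\le2Q^4-6b^2Q^2+8b^3Q\le4Q^4~.
\end{equation*}
Therefore $s_f-s_b\ge\int_b^\infty dQ/(2Q^2)=1/(2b)$, and so $s_f>s_I$. This contradiction completes the proof of (v).

\subsection{Final Energy and Angular Momentum}

In physical variables, the particle crosses the horizon with
\begin{subequations} \label{E:maxfinal}
\begin{align}
L_I-L_f&=\frac{2}{\sqrt3}\,\epsilon^2\,(s_f-s_I)~,\\
K_f&=\frac{3\sqrt3}{4}\,\epsilon^4\,(h_f-u_Is_f)~,
\end{align}
\end{subequations}
and $E_I-E_f=\frac12(L_I-L_f)$, all to leading order in $\epsilon$. For $K_f$ we have used $h_I=-3u_I^2$ and $2\Omega_I-a\simeq-\frac34x_I$. Statement (v) gives, to the same order,
\begin{equation} \label{E:bound}
0<L_I-L_f<3.1\,(\kappa\eta)^{2/3}
\end{equation}
for every value of $\lambda/\eta$, including $a=1$. The divergence found in Ref.~\cite{Kesden} is thus absent even for a fixed background, and no spin-down of the hole is needed to remove it.

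For $\nu\gg1$ these results must agree with Sec.~\ref{S:fixed}. Equation~(\ref{E:nh}) is itself a system of the form (\ref{E:force}), with $(r,L,E)\to(u,-s,h)$, $\eta k=1$, and $f=0$. Its coefficients are $\alpha=3$, $\beta=u_I$, $b_1=k_1=0$, and $b_4=1/u_I$. Its plunge has $v^2=2(u_I-u)^3$, so $J_L=-\sqrt{2/u_I}$ at the horizon. With $D\equiv3u_I$, Eq.~(\ref{E:Lf}) predicts
\begin{equation} \label{E:overlap}
s_f-s_I=\frac{\Tp}{D^{1/5}}-\frac{\sqrt6}{D^{1/2}}+\frac{Y_*}{14D^{4/5}}+\OO(D^{-7/5})~.
\end{equation}

Table~\ref{T:check} compares this with the exact endpoints of the rational trajectories. The two calculations are independent: one uses the pole data of Painlev\'e I, and the other uses roots of polynomials. The OT term alone is too large by 60\% to 110\%. With all three terms the error is 1.5\% at $\nu=\frac12$ and 0.1\% at $\nu=\frac72$.

\begin{table}[t]
\caption{The scaled angular momentum $s_f-s_I$ lost below its ISCO value. The middle columns are the partial sums of Eq.~(\ref{E:overlap}). The last column uses the smallest real root of $V_{\nu+1/2}$.}
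\label{T:check}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\nu$&OT term&two terms&three terms&exact\\ \hline
1/2&3.146&1.146&1.523&1.500\\
3/2&2.717&1.331&1.540&1.533\\
5/2&2.538&1.369&1.528&1.525\\
7/2&2.427&1.381&1.515&1.513
\end{tabular}
\end{ruledtabular}
\end{table}

Finally, suppose as in Ref.~\cite{Kesden} that the hole gains exactly the particle's energy and angular momentum, so that $a_f=(a+\eta L_f)/(1+\eta E_f)^2$. Then
\begin{align}
(1+\eta E_f)^2(1-a_f)&=(1-a)(1-\eta L_f)+\eta^2E_f^2+\eta H_f\nonumber\\
&\simeq\tfrac12\lambda^2+\tfrac13\eta^2+\eta H_f~.
\end{align}
The last term is $\OO(\eta^{7/3})$ at fixed $\nu$ and $\OO(\eta\lambda^{4/3})$ for $\nu\gg1$. Since $\eta^{2/3}\lambda^{4/3}\le\lambda^2+\eta^2$, it is smaller than the sum of the first two by a factor $\OO(\eta^{1/3})$ in both cases. In this accounting $a_f<1$ for small $\eta$, whatever the sign of $K_f$.

\section{Discussion} \label{S:disc}

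We have determined the energy and angular momentum that an inspiraling particle carries across the horizon. At fixed spin they are given by Eq.~(\ref{E:main}), in which Kesden's divergent function is replaced by a plunge integral and the universal constant $Y_*$. Equations~(\ref{E:shift}) and (\ref{E:sol}) also give the transition trajectory through relative order $\eta^{3/5}$ with no further differential equation to integrate. This may be useful in waveform models such as those of Refs.~\cite{KCDP,Honet}. Near maximal spin the final values are given by Eq.~(\ref{E:maxfinal}), and the rational trajectories offer exact tests for numerical codes.

The statements of Sec.~\ref{SS:thm} are theorems about the limiting equation (\ref{E:P34}). The remaining results are asymptotic expansions under assumptions (A) and (B), which we have not derived from the Einstein equations. Assumption (B) ignores the log-periodic modulation of the near-horizon self-force \cite{CFHL}. The terms of order $\eta$ in Eq.~(\ref{E:main}) require the self-force along the plunge, and like $E$ and $L$ themselves they depend on the gauge at that order. A complete remnant mass and spin must also include the absorbed waves and the energy of the self-field. Our statement about $a_f$ is therefore not a proof of cosmic censorship, for which see Ref.~\cite{SW}.

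Superradiance during a long inspiral spins even a maximal hole down to $\lambda\sim\eta^{1/2}$ \cite{KLP,Kesden}. Values $\nu\lesssim1$ thus require the particle to start close to the horizon, and a particle arriving from far away has $\nu\gtrsim\eta^{-1/2}$. Our corrections remain important there, because successive terms of Eq.~(\ref{E:overlap}) decrease only as $\nu^{-1/5}$. For the example $\lambda=10^{-3}$, $\eta=10^{-6}$ considered by CFJ, $\nu\simeq113$, and Eq.~(\ref{E:overlap}) gives $1.22$ where the OT term gives $1.53$. The leading-order formula overestimates the loss by about a quarter even at this mass ratio.

\end{document}
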